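\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{unnumthm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bm}[1]{\boldsymbol{#1}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\supp}{supp}

\title{Isomorphisms of Principal Order Ideals in the Bruhat Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The principal order ideals in the Bruhat orders of all Coxeter groups are classified up to isomorphism. Each ideal is realized in a canonical Coxeter group, and two ideals are isomorphic exactly when their reduced words in that group differ by a relabeling and a partial reversal, called a twist. The isomorphisms between any two ideals are counted. For permutations, a complete set of invariants is given by counting occurrences of patterns. Tenner's theorem that the boolean ideals are those of the $321$- and $3412$-avoiding permutations is the simplest case. The symmetric group $\Sym_n$ is shown to have asymptotically $n!/4$ non-isomorphic principal order ideals. Finally, the Coxeter groups in which $\Sym_n$ occurs as a principal order ideal are determined.
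\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper determines when two elements of Coxeter groups have isomorphic principal order ideals in the Bruhat order. The groups are arbitrary, and they need not be the same. The general answer is stated in terms of reduced words, and for the symmetric group it is also stated in terms of permutation patterns.

Let $B(w)$ be the principal order ideal of $w$. Tenner showed in \cite{tenner} that a permutation $w$ has a boolean ideal if and only if it avoids $321$ and $3412$. That paper also treats the boolean ideals in types $B$ and $D$, characterizes the permutations whose ideals are powers of the Bruhat order on $\Sym_k$, and lists the ideals of length at most $5$ in type $A$. Gao and H\"anni extended the boolean characterization to all finite Weyl groups in \cite{gaohanni}. Lee, Masuda, and Park characterized the permutations whose ideals are the product of a boolean poset with $B(321)$ or $B(3412)$ in \cite{lmp}.

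The isomorphism problem itself has been solved for some families. Develin solved it for $312$-avoiding permutations in \cite{develin}, and raised the question of generalizing that result. Burrull, Libedinsky, and Villegas solved it for the affine group $\widetilde{A}_2$ in \cite{blv}. In both cases, isomorphic ideals are accounted for by direct products, inversion, and diagram symmetries. Across types, Burrull recently showed in \cite{burrull} that the Bruhat order of type $A_n$ is a principal order ideal in type $B_n$. Related classifications concern the automorphisms of the Bruhat order on an entire group (van den Hombergh \cite{hombergh} and Waterhouse \cite{waterhouse}), entire parabolic quotients (Newton \cite{newton}), and Schubert varieties up to algebraic isomorphism (Richmond and Slofstra \cite{rs}). The last of these equivalences is strictly finer than isomorphism of posets.

Sections~\ref{defs} and~\ref{bruhat} collect the necessary background. Section~\ref{tight section} shows that the poset $B(w)$ determines a Coxeter group, in which any reduced word of $w$ remains reduced and generates the same poset. Section~\ref{twist section} introduces \emph{twists}, which reverse a word along some edges of the Coxeter graph and not along others. Twists also preserve the poset.

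The main result, Theorem~\ref{main}, is proved in Section~\ref{main section}. It states that these two constructions, together with relabeling, account for every pair of isomorphic principal order ideals. It also counts the isomorphisms.

Section~\ref{pattern section} specializes to the symmetric group. By Theorem~\ref{pattern thm}, two permutations have isomorphic ideals if and only if they contain equally many patterns from each of the classes
\[
\{21\},\ \{321\},\ \{3412\},\ \{4231\},\ \{3421,4312\},\ \{4321\},\ \ldots
\]
described there. The boolean characterization in \cite{tenner} is the case in which all of these counts but the first are zero. The isomorphism classes are enumerated asymptotically in Corollary~\ref{asymptotic}.

Section~\ref{other types} compares the symmetric group with types $B$ and $D$, and with other Coxeter groups. In particular, Corollary~\ref{embedding} extends Burrull's result to a criterion valid for every Coxeter group.

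\section{Definitions and background}\label{defs}

General references for Coxeter groups are \cite{bb} and \cite{humphreys}. Let $W$ be a Coxeter group with simple reflections $S$ and identity $e$, and let $m(s,t)$ be the order of $st$. The subgroup generated by $J \subseteq S$ is $W_J$, and $W_{\{s,t\}}$ is abbreviated $W_{st}$.

\begin{defn}
Distinct $s,t \in S$ are \emph{adjacent}, or \emph{neighbors}, if $m(s,t) \ge 3$. The \emph{Coxeter graph} has vertex set $S$, and an edge labeled $m(s,t)$ for each adjacent pair.
\end{defn}

Words in the alphabet $S$ are written in boldface. A word is a sequence of \emph{entries}, each carrying a \emph{letter} from $S$. A \emph{subword} is a subsequence, and a \emph{factor} is a consecutive subword. A word is \emph{reduced} if no shorter word has the same product $w$, and its length is then $\ell(w)$. All reduced words of $w$ use the same set of letters, the \emph{support} $\supp(w)$.

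Three standard facts will be used without comment. Every word has a reduced subword with the same product. A concatenation of two reduced words with no common letter is reduced. Deleting different single entries from a reduced word gives different products.

\begin{defn}
Let $[s,t]_k$ be the alternating word $sts\cdots$ of length $k$. A \emph{braid move} replaces a factor $[s,t]_{m(s,t)}$ by $[t,s]_{m(s,t)}$. It is a \emph{commutation} if $m(s,t)=2$.
\end{defn}

\begin{unnumthm}[Word property {\cite[Theorem 3.3.1]{bb}}]
Any two reduced words of an element are connected by braid moves. A word is non-reduced if and only if braid moves transform it into a word having a factor $ss$.
\end{unnumthm}

The symmetric group $\Sym_n$ is generated by the transpositions $s_i = (i\ \,i{+}1)$, and the letter $s_i$ is also written $i$. Permutations are composed as functions and written in one-line notation, and $w_0 = n \cdots 21$. The set $\{i,i+1,\ldots,j\}$ is denoted $[i,j]$.

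\begin{defn}
An \emph{occurrence} of the pattern $p \in \Sym_k$ in $w \in \Sym_n$ is a set of positions $i_1 < \cdots < i_k$ for which $w(i_1)\cdots w(i_k)$ is order isomorphic to $p$. If there is none, then $w$ \emph{avoids} $p$.
\end{defn}

\section{Bruhat order}\label{bruhat}

The Bruhat order will be handled through the following description of $B(w) = \{x \in W : x \le w\}$.

\begin{unnumthm}[Subword property {\cite[Theorem 2.2.2]{bb}}]
Let $\bm{w}$ be a reduced word of $w$. Then $x \le w$ if and only if some reduced word of $x$ is a subword of $\bm{w}$.
\end{unnumthm}

The poset $B(w)$ is graded by length, and the atoms below $x$ are the elements of $\supp(x)$. Thus an isomorphism of principal order ideals preserves lengths. If it fixes the atoms, then it preserves supports as well.

\begin{unnumthm}[Brenti, Caselli, and Marietti {\cite[Theorem 3.2]{bcm}}]
In the Bruhat order of any Coxeter group, two distinct elements cover at most two common elements.
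\end{unnumthm}

\begin{cor}\label{three covers}
Let $u,v \in W$, let $\psi : B(u) \to B(v)$ be an isomorphism, and let $x \le u$. If $\psi$ fixes three elements covered by $x$, then $\psi(x)=x$. This applies, in particular, if $|\supp(x)| \ge 3$ and $\psi$ fixes all elements shorter than $x$.
\end{cor}

\begin{proof}
The first claim is immediate from the theorem. The second follows from the known fact that if $x$ covers at most two elements, then each rank of $B(x)$ has at most two elements. To see this, suppose that $\ell(x) \ge 3$ and that $x$ covers only $y$ and $z$. Intervals of length two have exactly two middle elements \cite[Lemma 2.7.3]{bb}, so $y$ and $z$ cover the same elements. By the theorem there are at most two of these, and induction applies to $y$.
\end{proof}

Two elementary lemmas are also needed.

\begin{lem}\label{sabs}
Let $a \ne b$ be neighbors of $s$. Then the word $sabs$ is reduced. If $u,v \in W$, if $\varphi : B(u) \to B(v)$ is an isomorphism fixing the atoms, and if $sabs \le u$, then $\varphi(sabs) \in \{sabs, sbas\}$.
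\end{lem}

\begin{proof}
The only braid move that could apply to $sabs$ is a commutation of $a$ and $b$, so the word is reduced. The map $\varphi$ permutes each of the sets $\{sa,as\}$ and $\{sb,bs\}$. Hence a reduced word of $\varphi(sabs)$ has length $4$, uses the letters $s,a,b$, and contains $sa$, $as$, $sb$, and $bs$ as subwords. Its one repeated letter must be $s$, with both $a$ and $b$ between the two copies.
\end{proof}

\begin{lem}\label{double coset}
Let $J,K \subseteq S$ be disjoint, with $x,x',z,z' \in W_J$ and $y,y' \in W_K$. If $xyz = x'y'z'$, then $y=y'$. Moreover, $x = x'g$ and $z' = gz$ for some $g \in W_J$ such that every letter in $\supp(g)$ commutes with every letter in $\supp(y)$.
\end{lem}

\begin{proof}
Set $g = (x')^{-1}x$ and $h = z'z^{-1}$, so that $y' = gyh^{-1}$. A concatenation of reduced words of $g$, $y$, and $h^{-1}$ has a reduced subword for $y'$, which uses only letters in $K$. Thus $y' \le y$, and $y=y'$ by symmetry. Now $gy=yh$. If $r \in \supp(g)$ were adjacent to $s \in \supp(y)$, then the subword property would give $rs \le gy$ and $rs \not\le yh$. Hence there is no such pair, so $g$ commutes with $y$ and $g=h$.
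\end{proof}

\section{Tight elements}\label{tight section}

The ideal $B(w)$ may be too small to detect the label $m(s,t)$. This section replaces the labels by ones that it does detect.

\begin{defn}
For distinct $s,t \in \supp(w)$, let $d_w(s,t)$ be the greatest length of an element in $B(w) \cap W_{st}$. Let $W(w)$ be the Coxeter group with simple reflections $\supp(w)$ in which $st$ has order $d_w(s,t)$, and let $\Gamma(w)$ be its Coxeter graph. The element $w$ is \emph{tight} if $\supp(w)=S$ and $d_w(s,t)=m(s,t)$ for all $s \ne t$.
\end{defn}

An isomorphism $B(u) \to B(v)$ restricts, on the atoms, to an isomorphism $\Gamma(u) \to \Gamma(v)$ of labeled graphs. These graphs are easily computed. Erase all letters but $s$ and $t$ from a reduced word of $w$, and call the maximal constant factors of the result its \emph{$\{s,t\}$-runs}. If there are $k$ of these, then the subword property gives
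\begin{equation}\label{runs}
d_w(s,t) = \min\{k, m(s,t)\}.
\end{equation}

The next lemma allows one label to be changed. Reduced words in groups with different labels were compared by Stembridge in \cite{stembridge}, and Burrull's embedding in \cite{burrull} is an instance of the lemma. The idea that only part of the defining data is relevant to $w$ also appears in \cite{rs}.

\begin{lem}\label{relabel}
Let $\widehat{W}$ be a Coxeter group in which $st$ has infinite order, and fix $k \ge 2$. Let $W'$ be obtained by changing this one order to any $m' \in \{k,k+1,\ldots,\infty\}$, and let $\pi : \widehat{W} \to W'$ be the quotient map. Set
\[
X = \{x \in \widehat{W} : x \not\ge [t,s]_k\}.
\]
Then $\pi$ preserves lengths on $X$, and it restricts to an isomorphism $B(x) \to B(\pi(x))$ for each $x \in X$.
\end{lem}

\begin{proof}
The set $X$ is an order ideal. Since $[t,s]_k$ is the only reduced word of its product in $\widehat{W}$, an element lies in $X$ if and only if some (equivalently, every) reduced word of it has no subword $[t,s]_k$. In particular, elements of $X \cap \widehat{W}_{st}$ have length at most $k$.

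Let $\alpha_r$ denote the simple roots of $W'$. Recall that for $w \in W'$, the root $w\alpha_r$ is positive if and only if $\ell(wr) > \ell(w)$ \cite[Section 5.4]{humphreys}. To show that lengths are preserved, it suffices to show that $\pi(x)\alpha_r$ is positive whenever $r \in S$ and $x < xr \in X$. The argument follows the proof of the fact just recalled, and is by induction on $\ell(x)$.

The case $x=e$ is clear. Otherwise choose $r' \in S$ with $xr' < x$, and write $x = x'y$, where $e \neq y \in \widehat{W}_{rr'}$ and $x'$ is shortest in $x\widehat{W}_{rr'}$. Then $\ell(yr) = \ell(y)+1 \ge 2$, so $x'r$, $x'r'$, and $yr$ all lie below $xr$, and hence in $X$. By induction, $\pi(x')\alpha_r$ and $\pi(x')\alpha_{r'}$ are positive. A reduced word of $yr$ remains reduced in $W'$, because either $\{r,r'\} \ne \{s,t\}$ or $\ell(yr) \le k \le m'$. Thus $\pi(y)\alpha_r$ is a nonnegative combination of $\alpha_r$ and $\alpha_{r'}$, and $\pi(x)\alpha_r$ is positive.

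Next suppose that $x,y \in X \setminus \{e\}$ and $\pi(x)=\pi(y)$. For $r \in S \setminus \{t\}$, the set $X$ is closed under left multiplication by $r$, so $\ell(rx) = \ell(r\pi(x)) = \ell(ry)$. Hence $x$ and $y$ have the same left descents other than $t$. If they have none, then $t$ is a left descent of both. Removing a common left descent and applying induction gives $x=y$. Therefore $\pi$ is injective on $X$.

Finally, the subword property gives $\pi(B(z)) = B(\pi(z))$ for all $z \in X$. Together with injectivity, this shows that $\pi$ preserves and reflects the order on $X$.
\end{proof}

\begin{prop}\label{tight prop}
The reduced words of $w$ are all reduced words of a single element $\overline{w} \in W(w)$. This element is tight, and $B(w) \cong B(\overline{w})$.
\end{prop}

\begin{proof}
It can be assumed that $S = \supp(w)$. Fix a reduced word $\bm{w}$ of $w$, and suppose that $k = d_w(s,t) < m(s,t)$. By equation~\eqref{runs}, there are exactly $k$ of the $\{s,t\}$-runs. If the first consists of copies of $s$, then $[t,s]_k$ is not a subword of $\bm{w}$. The word $\bm{w}$ remains reduced when $m(s,t)$ is changed to $\infty$, because $W$ is a quotient of the resulting group. Apply Lemma~\ref{relabel} twice, with $m'=m(s,t)$ and with $m'=k$. It follows that lowering the label to $k$ keeps $\bm{w}$ reduced, and changes its ideal only by an isomorphism fixing the atoms. In particular, $d_w$ is unchanged. Doing this for each pair in turn produces a tight element $\overline{w} \in W(w)$ with $B(\overline{w}) \cong B(w)$.

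If a braid move in $s$ and $t$ applies to a reduced word of $w$, then $d_w(s,t) = m(s,t)$, so it is also a braid move in $W(w)$. Thus $\overline{w}$ does not depend on $\bm{w}$.
\end{proof}

\begin{example}
Let $r,s,t$ generate the affine group $\widetilde{A}_2$, and let $w = rstr$. Then $\Gamma(w)$ is a path with middle vertex $r$ and both labels $3$, and $\overline{w} = 3412 \in \Sym_4$.
\end{example}

\section{Twists}\label{twist section}

Inversion reverses an entire word. This section describes reversals that involve only some edges of the Coxeter graph.

\begin{defn}
A \emph{signing} $\eps$ assigns $\eps(s,t) \in \{+1,-1\}$ to each edge $\{s,t\}$ of the Coxeter graph. An \emph{$\eps$-twist} of a word is a rearrangement of its entries in which any two entries with adjacent letters $s$ and $t$ keep their relative order if $\eps(s,t) = +1$, and exchange it if $\eps(s,t)=-1$.
\end{defn}

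\begin{example}\label{twist example}
In $\Sym_6$, let $\eps$ be negative on $\{1,2\}$ and $\{2,3\}$ only. Then $4 \cdot 23121 \cdot 454$ is an $\eps$-twist of $4 \cdot 12132 \cdot 454$.
\end{example}

Being an $\eps$-twist is a symmetric relation, and it passes to corresponding subwords. A $\delta$-twist of an $\eps$-twist is a $\delta\eps$-twist.

Twists can be described by a signed version of the heap of a word (see \cite{viennot}). Let $D_\eps(\bm{x})$ be the directed graph on the entries of $\bm{x}$ with an arc between each two entries having adjacent letters. The arc points rightward if the sign is positive, and leftward otherwise. The $\eps$-twists of $\bm{x}$ are the linear extensions of this graph. Thus they exist if and only if it is acyclic, and any two are related, as words, by commutations.

A set of vertices in an acyclic directed graph is \emph{convex} if no directed path leaves the set and returns to it. Contracting a convex set creates no cycle, so the set is consecutive in some linear extension.

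\begin{lem}\label{criterion}
A word $\bm{x}$ has an $\eps$-twist if and only if both of the following hold.
\begin{enumerate}
\item If $a \ne b$ are neighbors of $s$ and $sabs$ is a subword of $\bm{x}$, then $\eps(s,a) = \eps(s,b)$.
\item Every subword of $\bm{x}$ without repeated letters has an $\eps$-twist.
\end{enumerate}
The second condition is automatic if the Coxeter graph is a forest.
\end{lem}

\begin{proof}
In a twist of $sabs$, the two copies of $s$ keep their order if and only if $\eps(s,a)=+1$, and likewise for $b$. Thus (1) is necessary, and clearly so is (2).

Conversely, assume (1) and (2), and suppose that $D_\eps(\bm{x})$ has a directed cycle. A shortest one has no chord, and by (2) it has two entries $p$ and $q$ with the same letter $s$. Every entry joined to $p$ is also joined to $q$, so the cycle has the form $p \to p' \to q \to q' \to p$. The two arcs at $p'$ have the same sign, so $p'$ lies between $p$ and $q$ in $\bm{x}$. So does $q'$. By (1), all four arcs have the same sign. Then they all point in the same direction along $\bm{x}$, which is impossible.

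For the last claim, a directed cycle with distinct letters gives a cycle in the Coxeter graph.
\end{proof}

\begin{lem}\label{braid twist}
Let $\bm{y}$ be an $\eps$-twist of $\bm{x}$. If $\bm{x}'$ is obtained from $\bm{x}$ by a braid move, then braid moves transform $\bm{y}$ into an $\eps$-twist of $\bm{x}'$. If $\bm{x}$ has a factor $ss$, then $\bm{y}$ is not reduced.
\end{lem}

\begin{proof}
A commutation does not change $D_\eps(\bm{x})$. Let $F$ be a factor of $\bm{x}$ equal to $ss$, or to $[s,t]_{m(s,t)}$ with $m(s,t) \ge 3$. For an entry $r$ outside $F$ and an entry $p$ of $F$, the presence and direction of an arc between $r$ and $p$ depend on $p$ only through its letter.

Suppose that $p \to r_1 \to \cdots \to r_j \to q$ is a path with $p,q$ in $F$ and $r_1,\ldots,r_j$ outside $F$. If $p$ and $q$ have the same letter, then $r_j \to p$ closes a cycle. Otherwise, since $F$ contains both $st$ and $ts$, there are entries $p'$ and $q'$ of $F$ with the letters of $p$ and $q$, respectively, such that $q' \to p'$. Then $p' \to r_1 \to \cdots \to r_j \to q' \to p'$ is a cycle. Since $D_\eps(\bm{x})$ is acyclic, $F$ must be convex.

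After commutations, then, the entries of $F$ form a factor of $\bm{y}$. If $F=ss$, this shows that $\bm{y}$ is not reduced. Otherwise that factor is $F$ or its reverse, according to $\eps(s,t)$. Apply the braid move to it. The new factor is $[t,s]_{m(s,t)}$ or its reverse, accordingly, and each outside entry stays on the same side of it. Hence the result is an $\eps$-twist of $\bm{x}'$.
\end{proof}

\begin{defn}
A signing $\eps$ is \emph{admissible} for $w$ if some reduced word of $w$ has an $\eps$-twist.
\end{defn}

\begin{prop}\label{twist prop}
Let $\eps$ be admissible for $w$. Then every reduced word of $w$ has an $\eps$-twist, and all of these twists are reduced words of a single element $w^\eps$. The map $\tau_\eps : x \mapsto x^\eps$ is an isomorphism $B(w) \to B(w^\eps)$ fixing the atoms.
\end{prop}

\begin{proof}
By Lemma~\ref{braid twist} and the word property, all reduced words of $w$ have twists, and these have the same product. If a twist $\bm{y}$ of a reduced word $\bm{x}$ were not reduced, then braid moves would produce a factor $ss$ from $\bm{y}$. Lemma~\ref{braid twist}, with the two words interchanged, would then show that $\bm{x}$ is not reduced.

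Twists pass to subwords. Thus $\eps$ is admissible for each $x \le w$, and $x \le y \le w$ implies $x^\eps \le y^\eps \le w^\eps$. The same holds for $w^\eps$, and $(x^\eps)^\eps = x$.
\end{proof}

In particular, $w^\eps$ is tight if $w$ is tight. Admissibility can be tested on any one reduced word, using Lemma~\ref{criterion}.

\section{Isomorphism classes in arbitrary Coxeter groups}\label{main section}

As in the work of van den Hombergh and Waterhouse on entire groups (see \cite{hombergh} and \cite{waterhouse}), an isomorphism is first adjusted on the elements of length two, and is then controlled by covering relations. For an ideal, some freedom can remain in the dihedral subgroups. This must be understood before the main theorem is proved.

\begin{defn}
Let $u \in W$ be tight. An edge $\{s,t\}$ is \emph{loose} for $u$ if $m(s,t) \ge 4$ and $u \in W_J W_{st} W_J$, where $J = S \setminus \{s,t\}$. Let $\nu(u)$ be the sum of $m(s,t)-3$ over the loose edges.
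\end{defn}

If $u$ is tight, then each $W_{st}$ is finite and contained in $B(u)$. For an edge $\{s,t\}$, the poset $W_{st}$ has $2^{m(s,t)-3}$ automorphisms fixing the elements of length at most two. Indeed, the two elements of each length $3, \ldots, m(s,t)-1$ can be exchanged independently.

\begin{lem}\label{loose}
Let $u$ be tight, and suppose that $m(s,t) \ge 4$.
\begin{enumerate}
\item If $\{s,t\}$ is loose, then each automorphism $\theta$ of the poset $W_{st}$ fixing $s$ and $t$ extends to an automorphism of $B(u)$ that fixes every element whose support does not contain $\{s,t\}$.
\item If $\{s,t\}$ is not loose and $\bm{u}$ is a reduced word of $u$, then, after possibly interchanging $s$ and $t$, some neighbor $r \ne t$ of $s$ occurs between two copies of $s$ in $\bm{u}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Define $\Theta(xyz) = x\theta(y)z$ for $x,z \in W_J$ and $y \in W_{st}$. Because $\theta$ preserves supports, Lemma~\ref{double coset} shows that this is a well-defined permutation of $W_JW_{st}W_J$, whose inverse comes from $\theta^{-1}$. By passing to a reduced subword, each element of this set can be written as $xyz$ with the lengths adding. Thus neither $\Theta$ nor its inverse increases length, so both preserve it. The subword property now shows that the set is an order ideal on which both maps preserve order. The middle factor of $u$ is the longest element of $W_{st}$, by tightness, so $\Theta(u)=u$. An element whose support omits $s$ or $t$ has middle factor $e$, $s$, or $t$, and so is fixed.

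(2) Suppose that there is no such $r$, for either ordering of $s$ and $t$. Let $F$ be the set of entries of $\bm{u}$ with letter $s$ or $t$, and take all signs to be positive. Consider a path $p \to r_1 \to \cdots \to r_j \to q$ with $p,q \in F$ and $r_1,\ldots,r_j \notin F$. Then $r_1$ follows the last copy of the letter of $p$, and $r_j$ precedes the first copy of the letter of $q$. There are at least four $\{s,t\}$-runs, so the first $s$ and the first $t$ both precede the last $s$ and the last $t$. Hence $r_j$ strictly precedes $r_1$, which is impossible. Thus $F$ is convex, commutations make it a factor, and the edge is loose.
\end{proof}

\begin{prop}\label{rigid}
Let $u,v \in W$, with $u$ tight. If an isomorphism $\psi : B(u) \to B(v)$ fixes all elements of length at most two, then $u=v$. The poset $B(u)$ has exactly $2^{\nu(u)}$ such automorphisms.
\end{prop}

\begin{proof}
The map $\psi$ restricts to an automorphism of each $W_{st}$. By Lemma~\ref{loose}(1), each of the $2^{\nu(u)}$ possible collections of restrictions at the loose edges is realized by an automorphism of $B(u)$ fixing the elements of length at most two. It therefore suffices to assume that $\psi$ fixes $W_{st}$ pointwise for every loose edge, and to prove that $\psi$ fixes everything.

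Suppose not, and let $k \ge 3$ be the least length of an element that is moved. By Corollary~\ref{three covers}, all elements of length $k$ with at least three letters in their support are fixed. Thus $\psi$ exchanges $[s,t]_k$ and $[t,s]_k$ for some edge with $m(s,t) > k$, and this edge is not loose.

Take $\bm{u}$ and $r$ as in Lemma~\ref{loose}(2). Choose one entry from each $\{s,t\}$-run of $\bm{u}$, including the first and last copies of $s$. This gives an alternating subword of length greater than $k$, and the entry $r$ lies between two successive chosen copies of $s$. Consequently $\bm{u}$ has a subword
\[
\bm{x} = \bm{p}\,r\,\bm{q},
\]
where $\bm{p}\bm{q}$ is alternating in $s$ and $t$ of length $k$, and $\bm{x}$ has a factor $srts$ or $strs$. Let $x$ be the product of $\bm{x}$.

If $k=3$, then $\psi(x) \in \{srts, strs\}$ by Lemma~\ref{sabs}. Neither element lies above $tst = \psi(sts)$, although $x \ge sts$. This is a contradiction.

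Now let $k \ge 4$. Consider any word $\bm{f}\,r\,\bm{h}$, where $\bm{f}$ and $\bm{h}$ are alternating in $s$ and $t$ of length less than $m(s,t)$, and $\bm{f}$ ends with $s$. This word is reduced. Indeed, a reduced subword with the same product has the form $\bm{f}'\,r\,\bm{h}'$. By Lemma~\ref{double coset}, the products satisfy $f = f'g$ and $h' = gh$ with $g \in \{e,t\}$. Since $\ell(ft) > \ell(f) \ge \ell(f')$, it must be that $g=e$, so no entry was deleted. By symmetry, the word is also reduced if instead $\bm{h}$ begins with $s$.

It follows that $\bm{x}$ is reduced, and that it stays reduced when the $t$ in its factor $srts$ or $strs$ is deleted. It also stays reduced when its first or last entry is deleted. These three deletions give distinct elements covered by $x$. Each has length $k$, and each has support $\{r,s,t\}$ because $k \ge 4$. Thus all three are fixed, and $\psi(x)=x$ by Corollary~\ref{three covers}. The product of $\bm{p}\bm{q}$ is the only element with support $\{s,t\}$ covered by $x$, so it is fixed too. This contradicts the choice of $s$ and $t$.
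\end{proof}

An isomorphism of labeled Coxeter graphs induces an isomorphism of the groups and of their Bruhat orders, which is denoted by the same symbol. The classification can now be given.

\begin{thm}\label{main}
Let $u$ and $v$ be elements of any two Coxeter groups. Then $B(u) \cong B(v)$ if and only if there are an isomorphism $\sigma : \Gamma(u) \to \Gamma(v)$ of labeled graphs and a signing $\eps$ of $\Gamma(u)$, admissible for $\overline{u}$, such that
\[
\sigma(\overline{u}^{\,\eps}) = \overline{v}.
\]
The number of isomorphisms $B(u) \to B(v)$ is $2^{\nu(\overline{v})}$ times the number of such pairs $(\sigma,\eps)$.
\end{thm}

\begin{proof}
By Proposition~\ref{tight prop}, it can be assumed that $u$ and $v$ are tight. Each pair $(\sigma,\eps)$ gives the isomorphism $\sigma\tau_\eps$, by Proposition~\ref{twist prop}.

Conversely, let $\varphi : B(u) \to B(v)$ be an isomorphism. Its restriction to the atoms is an isomorphism $\sigma : \Gamma(u) \to \Gamma(v)$. Identify the two groups by $\sigma$, so that $\varphi$ fixes the atoms. For each edge $\{s,t\}$, the map $\varphi$ either fixes or exchanges $st$ and $ts$. Set $\eps(s,t) = +1$ or $-1$, respectively. It will be shown that a reduced word $\bm{u}$ of $u$ satisfies the conditions of Lemma~\ref{criterion}.

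Let $\bm{x}$ be a subword of $\bm{u}$ without repeated letters, with product $x$. A reduced word $\bm{y}$ of $\varphi(x)$ has the same length and support, so it is a rearrangement of $\bm{x}$. For adjacent letters, $s$ precedes $t$ in $\bm{x}$ if and only if $st \le x$, and this holds if and only if $\varphi(st) \le \varphi(x)$. Thus $\bm{y}$ is an $\eps$-twist of $\bm{x}$, which proves condition (2).

Next let $sabs$ be a subword of $\bm{u}$, where $a \ne b$ are neighbors of $s$. By Lemma~\ref{sabs}, some reduced word of $\varphi(sab)$ is a subword of $sabs$ or $sbas$. In that word, $s$ either precedes both $a$ and $b$ or follows both. The word is an $\eps$-twist of $sab$ by the previous paragraph, so $\eps(s,a) = \eps(s,b)$. This proves condition (1).

Hence $\eps$ is admissible. The isomorphism $\varphi\tau_\eps^{-1} : B(u^\eps) \to B(v)$ fixes all elements of length at most two, so $u^\eps = v$ by Proposition~\ref{rigid}.

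This argument writes every isomorphism as $\psi\sigma\tau_\eps$, where $\psi$ is an automorphism of $B(v)$ fixing the elements of length at most two. The expression is unique, because $\sigma$ and $\eps$ are determined by the images of the elements of lengths one and two. Proposition~\ref{rigid} counts the choices for $\psi$.
\end{proof}

\begin{example}
The permutation $4231$ is tight, with reduced word $12321$. All four signings are admissible and fix it, as do both symmetries of the path. Thus $B(4231)$ has eight automorphisms, whereas the Bruhat order on $\Sym_4$ has four.
\end{example}

\section{Patterns and isomorphism classes in the symmetric group}\label{pattern section}

This section restates Theorem~\ref{main} for permutations, first in one-line notation and then in terms of patterns. A \emph{tight permutation} is a tight element of some $\Sym_n$ with $n \ge 2$. For $w \in \Sym_n$, each component of $\Gamma(w)$ is a path on consecutive letters with all labels $3$. Thus $W(w)$ is a product of symmetric groups, one for each component.

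\begin{defn}
The \emph{blocks} of $w$ are the coordinates of $\overline{w}$ in this product. They are tight permutations.
\end{defn}

A reduced word of a block is found by restricting a reduced word of $w$ to one component and shifting its letters to start at $1$. By Proposition~\ref{tight prop}, the poset $B(w)$ is isomorphic to the product of the ideals of the blocks.

\begin{lem}\label{tight perm}
Let $w \in \Sym_n$ and $1 < i < n$. The following are equivalent.
\begin{enumerate}
\item $s_{i-1}s_is_{i-1} \not\le w$.
\item $w = gh$ or $w = hg$, where $g$ permutes $[1,i]$ and $h$ permutes $[i,n]$.
\item There are no $j < i < j'$ with $w(j) > i > w(j')$.
\end{enumerate}
For $n \ge 3$, the permutation $w$ is tight if and only if these fail for every such $i$.
\end{lem}

\begin{proof}
Statement (1) says that, in a reduced word of $w$, all copies of $i-1$ precede all copies of $i$, or the reverse. Commutations then separate the letters less than $i$ from the others, giving (2), and the converse is clear. A factorization $w=gh$ exists if and only if $w([1,i-1]) \subseteq [1,i]$, and a factorization $w=hg$ exists if and only if $w([i+1,n]) \subseteq [i,n]$. Thus (2) is equivalent to (3). The last claim restates the definition of tightness.
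\end{proof}

\begin{defn}
An index $i \in [1,n-1]$ is \emph{thin} for $w \in \Sym_n$ if exactly one $a \le i$ has $w(a) > i$. Then exactly one $c > i$ has $w(c) \le i$. Let $\lambda$ and $\rho$ be the patterns of $w$ in the positions $[1,i] \cup \{c\}$ and $\{a\} \cup [i+1,n]$, respectively, and write $w = \lambda * \rho$. The \emph{flip} of $w$ at $i$ is $\lambda^{-1} * \rho$.
\end{defn}

This makes sense because any $\lambda \in \Sym_{i+1}$ not fixing $i+1$, together with any $\rho \in \Sym_{n-i+1}$ not fixing $1$, comes from a unique $w$. Flips are analogous to the operation of Whitney \cite{whitney} that reglues a graph along two vertices. For tight $w$, the index $n-1$ is thin, and the flip there is $w^{-1}$.

\begin{lem}\label{flips}
Let $w$ be a tight permutation. The permutations $w^\eps$, for admissible $\eps$, are exactly those obtained from $w$ by sequences of flips.
\end{lem}

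\begin{proof}
Fix $i$, and let $J = S \setminus \{s_i\}$. The double coset $W_J w W_J$ is determined by the number $k$ of $a \le i$ with $w(a) > i$, and $k \ge 1$ by tightness. Its minimum exchanges the intervals $[i-k+1,i]$ and $[i+1,i+k]$. If $k \ge 2$, then this minimum lies above $s_is_{i-1}s_{i+1}s_i$. By Lemma~\ref{criterion}, an admissible signing then agrees on the two edges at $i$.

The index $i$ is thin if and only if some reduced word of $w$ contains the letter $i$ exactly once, a property preserved by twists. In this case, commutations give a reduced word
\[
\bm{x}_R\,(\bm{x}_L\; i\; \bm{z}_L)\,\bm{z}_R,
\]
where $\bm{x}_L$ and $\bm{z}_L$ use letters less than $i$, and $\bm{x}_R$ and $\bm{z}_R$ use letters greater than $i$. The middle factor has product $\lambda$, while $\rho$ depends only on $\bm{x}_R$ and $\bm{z}_R$. Reversing the middle factor therefore gives the flip at $i$. This reversal is an $\eps_i$-twist, where $\eps_i$ is negative exactly on the edges within $[1,i]$. By the first paragraph, every admissible signing is a product of signings $\eps_i$ with $i$ thin.
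\end{proof}

\begin{defn}
A \emph{flip class} is an equivalence class of tight permutations under the relation generated by flips and by $w \mapsto w_0ww_0$. For a flip class $\C$ and any permutation $w$, let $N_\C(w)$ be the total number of occurrences in $w$ of patterns in $\C$.
\end{defn}

The flip classes in $\Sym_2$, $\Sym_3$, and $\Sym_4$ are the six displayed in Section~\ref{intro}.

\begin{example}
The tight permutation $352641 = 3421 * 3421$ flips to $531642 = 4312 * 3421$. Their reduced words appear in Example~\ref{twist example}. Inversion and conjugation by $w_0$ produce only $352641$ and $631524$ from the former. Thus products and the usual symmetries do not explain all isomorphisms, even in type $A$.
\end{example}

\begin{thm}\label{pattern thm}
For permutations $u$ and $v$, of any sizes, the following are equivalent.
\begin{enumerate}
\item $B(u) \cong B(v)$.
\item Each flip class contains equally many blocks of $u$ and of $v$, counted with multiplicity.
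\item $N_\C(u) = N_\C(v)$ for every flip class $\C$.
\end{enumerate}
\end{thm}

\begin{proof}
An isomorphism $\Gamma(u) \to \Gamma(v)$ matches the components and may reverse some of them, and reversing a path conjugates the block by $w_0$. Twists act on the components independently. Thus (1) and (2) are equivalent, by Theorem~\ref{main} and Lemma~\ref{flips}.

The rest of the proof uses the following observation.
\begin{itemize}
\item[($*$)] The entries of a tight permutation cannot be partitioned into two nonempty sets and at most one further entry, in such a way that the entries of the first set all precede, and are all smaller than, those of the second.
\end{itemize}
With no further entry, the support would not be full. With one, let the first set have $i-1$ entries. Both $j$ and $j'$ in Lemma~\ref{tight perm} would have to be the position of the further entry, which is impossible.

The first step is to show that $N_\C$ is constant on each flip class. Conjugation by $w_0$ conjugates each pattern, so it preserves $N_\C$. Suppose that $w = \lambda * \rho$. The copies of $\lambda$ and $\rho$ share two entries, which are the largest and the last entries of $\lambda$. Transposition matches the entries of $\lambda$ with those of $\lambda^{-1}$, and matches this pair with the corresponding pair. An occurrence containing both shared entries has a pattern $\lambda' * \rho'$, and transposing its part in $\lambda$ gives an occurrence of $(\lambda')^{-1} * \rho'$ in $\lambda^{-1} * \rho$. By ($*$), any other occurrence of a tight pattern lies within exactly one of $\lambda$ and $\rho$. It corresponds to an occurrence of the inverse pattern within $\lambda^{-1}$, or of the same pattern within $\rho$. This is a bijection between the occurrences of tight patterns in $w$ and in its flip, and it preserves flip classes.

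The second step is to show that
\begin{equation}\label{additive}
N_\C(w) = \sum_{\beta} N_\C(\beta),
\end{equation}
where $\beta$ runs over the blocks of $w \in \Sym_n$. This is clear if $w$ is tight or $n \le 2$. Otherwise $w$ factors as in Lemma~\ref{tight perm}(2), and its blocks are those of $g$ together with those of $h$. Flip classes are closed under inversion, so it can be assumed that $w=gh$. Let $j = h^{-1}(i)$. The positions $[1,i-1] \cup \{j\}$ carry the pattern $g$, and the positions $[i,n]$ carry the pattern $h$. By ($*$), each occurrence of a tight pattern lies in exactly one of these sets. Thus $N_\C(w) = N_\C(g) + N_\C(h)$, and equation~\eqref{additive} follows by induction on $n$.

These two steps show that (2) implies (3). Suppose that (2) fails. Among the classes for which it fails, choose $\C \subseteq \Sym_k$ with $k$ maximal. Blocks of size greater than $k$ contribute equally to $N_\C(u)$ and $N_\C(v)$ in equation~\eqref{additive}. A block of size at most $k$ contributes $1$ if it lies in $\C$, and $0$ otherwise. Hence $N_\C(u) \ne N_\C(v)$.
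\end{proof}

In particular, the abstract poset $B(w)$ determines the number of occurrences in $w$ of each of $321$, $3412$, and $4231$.

The boolean characterization of \cite{tenner} is recovered by taking $v = s_1s_2\cdots s_r$, whose blocks all equal $21$. The theorem says that $B(u)$ is boolean if and only if $u$ contains no tight pattern other than $21$. Both $321$ and $3412$ are tight. Conversely, let $p \neq 21$ be tight. Then $p(1)>2$ and $p^{-1}(1)>2$ by Lemma~\ref{tight perm}. Either $p(1)\,p(2)\,1$ is a $321$-pattern, or $p(1)$, $p(2)$, and the values $1$ and $2$ form a $3412$- or $3421$-pattern. Thus $p$ contains $321$ or $3412$.

The classification also gives the order of growth of the number of isomorphism classes.

\begin{cor}\label{asymptotic}
The number of non-isomorphic posets $B(w)$, for $w \in \Sym_n$, is
\[
\frac{n!}{4}\big(1 + O(1/n)\big).
\]
\end{cor}

\begin{proof}
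The proportion of $w \in \Sym_n$ for which at most one $a \le i$ has $w(a)>i$ is $(1+i(n-i))/\binom{n}{i}$. The sum of these proportions over $2 \le i \le n-2$ is $O(1/n)$. For $n \ge 4$, each remaining permutation lies above every $s_is_{i-1}s_{i+1}s_i$, so it is tight, and its only flips are itself and its inverse. By Theorem~\ref{pattern thm}, its isomorphism class in $\Sym_n$ is $\{w, w^{-1}, w_0ww_0, w_0w^{-1}w_0\}$. This set has four elements unless $w$ is an involution, $w_0w$ is an involution, or $w$ commutes with $w_0$. There are $O((n-1)!)$ such exceptions.
\end{proof}

\section{Types $B$ and $D$, and other Coxeter groups}\label{other types}

The graph $\Gamma(w)$ also decides which ideals are shared by groups of different types. Index the simple reflections as in \cite{tenner}. Thus $m(s_0,s_1)=4$ in type $B$, and the neighbors of $s_2$ in type $D$ are $s_1$, $s_{1'}$, and $s_3$.

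\begin{cor}
Let $w$ belong to any Coxeter group. Then $B(w)$ is isomorphic to a principal order ideal in a symmetric group if and only if $\Gamma(w)$ is a disjoint union of paths with all labels $3$. In type $B$, this fails exactly when $w \ge s_0s_1s_0s_1$. In type $D$, it fails exactly when $w$ lies above all of $s_2s_1s_2$, $s_2s_{1'}s_2$, and $s_2s_3s_2$.
\end{cor}

\begin{proof}
The condition is necessary because $\Gamma(w)$ is an invariant of the poset. If it holds, then $W(w)$ is a standard parabolic subgroup of a symmetric group, and Proposition~\ref{tight prop} applies. The stated exceptions are those in which $\Gamma(w)$ has a label $4$, or a vertex of degree three.
\end{proof}

\begin{example}
In type $B$, both $w = s_2s_1s_0s_1s_2$ and $w = s_2s_0s_1s_0s_2$ have $\overline{w} = 4231$. Thus both of their ideals are isomorphic to $B(4231)$.
\end{example}

\begin{cor}\label{embedding}
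Let $n \ge 3$. A Coxeter group $W$ has a principal order ideal isomorphic to the Bruhat order on $\Sym_{n+1}$ if and only if its Coxeter graph has an induced path on $n$ vertices whose labels all equal $3$, except possibly on one of the two end edges.
\end{cor}

\begin{proof}
Suppose that there is such a path, with vertices $1,\ldots,n$ in order, and with $\{1,2\}$ as the possibly exceptional edge. The index $1$ is thin for $w_0 \in \Sym_{n+1}$, so $w_0$ has a reduced word with only one copy of the letter $1$. This word has no subword $121$. By Lemma~\ref{relabel} with $k=3$, it is reduced in $W$ and generates an isomorphic ideal there.

Conversely, suppose that $B(w) \cong \Sym_{n+1}$. Then $W(w) \cong \Sym_{n+1}$, and $\overline{w} = w_0$ by comparing lengths. Name the letters $1,\ldots,n$ accordingly, and fix a reduced word $\bm{w}$ of $w$. It is also a reduced word of $w_0$.

If $j > i+1$, then $i(i+1)\cdots j$ and its reverse are both subwords of $\bm{w}$. There are at least three $\{i,j\}$-runs, so $m(i,j)=2$ by equation~\eqref{runs}. Thus the path is induced. For $1<i<n$, the relation $s_is_{i-1}s_{i+1}s_i \le w_0$ shows that $i(i-1)i$ and $i(i+1)i$ are subwords of $\bm{w}$. Each edge other than the end edges therefore has at least four runs, and its label in $W$ is $3$.

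If $m(1,2)>3$, then there are exactly three $\{1,2\}$-runs, and the middle one consists of the copies of $1$. Since $\bm{w}$ is reduced in $\Sym_{n+1}$, the letter $1$ occurs only once. Read $\bm{w}$ as a sequence of exchanges of adjacent positions leading from the identity to $w_0$. The single letter $1$ must exchange the values $1$ and $n+1$. Likewise, if $m(n-1,n)>3$, then a letter $n$ exchanges these values. They are exchanged only once, so at most one end edge has a label greater than $3$.
\end{proof}

In rank $n$, such an ideal therefore exists in types $B_n$, $H_3$, and $H_4$, and does not exist in types $D_n$ ($n \ge 4$), $E_6$, $E_7$, $E_8$, or $F_4$. Type $B_n$ is Burrull's theorem, and the other types of rank at most six were examined by computer in \cite{burrull}.

\end{document}
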